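\documentclass[letterpaper, reqno, 11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\SL}{SL}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}

\begin{document}

\title{Balls of purely exponential growth are not uniform expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benjamini conjectured that the metric balls of an infinite graph of bounded degree never form an expander family. We prove this for every graph whose volume growth is purely exponential up to a factor $r^{o(1)}$, with no assumption of homogeneity. In fact, uniform expansion of balls forces the growth function to exceed its exponential rate by a power of the radius, for almost all radii. We also prove the conjecture for all Cayley graphs of properly proximal groups, of CAT(0) groups, and of their iterated extensions. These results apply to graphs that contain expanders, where arguments based on Property A or Hilbert space embeddings are unavailable. We do not settle the conjecture in general.
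\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\cG$ be a connected graph of bounded degree. For a set $A$ of vertices, let $\partial A$ be the set of vertices outside $A$ with a neighbor in $A$. The \textbf{Cheeger constant} of a finite set $B\subset\cG$ is
$$h(B):=\min\left\{\frac{|\partial A\cap B|}{|A|}\ :\ \emptyset\neq A\subset B,\ |A|\leq |B|/2\right\},$$
and an expander family is one whose Cheeger constants stay away from zero. We call $\cG$ an $\eps$-\textbf{expander at all scales} if $h(B(x,r))\geq\eps$ for every vertex $x$ and every radius $r$. We drop $\eps$ from the name when this holds for some $\eps>0$. The notion is unchanged if $\partial A$ is replaced by the inner boundary or the edge boundary.

\begin{conj}[Benjamini]\label{conj:benjamini}
No infinite connected graph of bounded degree is an expander at all scales.
\end{conj}

The problem was first posed for Cayley graphs \cite{Ben}. See \cite{BK,FvL} for its history and \cite{BHas} for versions concerning finite graphs and spheres.

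The conjecture holds for graphs with Property A \cite{BNSWW}, and more generally for graphs that embed coarsely in Hilbert space. The reason has little to do with balls: such graphs contain no expander family at all. Nothing follows for the groups of Gromov \cite{Gro,AD} and Osajda \cite{Osa}, which do contain expanders. Moreover, Benjamini and Kozma \cite{BK} gave a graph in which the balls around one vertex are uniform expanders, so a proof has to compare balls with different centers. Fraczyk and van Limbeek \cite{FvL} proved the analogue of the conjecture in which balls are replaced by heat kernels. Their argument rests on amenability of the Poisson boundary, and it does not apply to balls, which are not the time marginals of a fixed random walk.

Our purpose is to treat the balls themselves. The relevant quantity turns out to be the second order term of the volume growth.

\begin{dfn}
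Put $V(r):=\max_{x}|B(x,r)|$. This function is submultiplicative, so the \emph{growth rate} $\Lambda:=\lim_r V(r)^{1/r}$ exists and $V(r)\geq\Lambda^r$ for all $r$. The growth is \emph{purely exponential} if $V(r)/\Lambda^r$ is bounded.
\end{dfn}

This is a condition on the largest balls only. It is implied by pinched exponential growth in the sense of \cite{BS}. Our main result is the following.

\begin{thm}\label{thm:main}
Let $\cG$ be an infinite connected graph of degree at most $d$ that is an $\eps$-expander at all scales, and put $p:=2\log d/\log(1+\eps)$. Then for every $K\geq1$,
$$\#\{r\geq0\ :\ V(r)\leq K\Lambda^r\}\leq 3d^3(12K)^p.$$
In particular, Conjecture \ref{conj:benjamini} holds for every graph with $V(r)\leq\Lambda^r r^{o(1)}$, and for every graph with $\liminf_r V(r)/\Lambda^r<\infty$.
\end{thm}

Thus an infinite expander must satisfy $V(r)>\Lambda^r r^{1/(2p)}$ for all but $O(\sqrt R)$ of the radii $r\leq R$. When the growth is purely exponential, expansion fails at every large radius.

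\begin{thm}\label{thm:pure}
If an infinite connected graph of bounded degree has purely exponential growth, then $\inf_x h(B(x,r))\to0$ as $r\to\infty$.
\end{thm}

The center cannot be prescribed in advance, as the following version of the examples in \cite{BK,FvL} shows.

\begin{ex}
For $k\geq0$ let $G_k$ be the Cayley graph of $\SL_3(\bbZ/2^k\bbZ)$ with respect to the $12$ elementary matrices with off-diagonal entry $\pm1$. Join each vertex of $G_{k+1}$ to its image in $G_k$. In the resulting graph the balls around the point $G_0$ are uniform expanders. Each vertex has at most $q=2^8$ children, with equality away from $G_0$. Project a path of length $r$ to the level nearest to $G_0$ that it visits. This shows that its endpoint can be reached by $u$ steps to a parent, $v$ steps within a level and $w$ steps to a child, where $u+v+w\leq r$. Hence
$$q^r\leq V(r)\leq\sum_{u+v+w\leq r}12^vq^w=O(q^r),$$
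and the growth is purely exponential.
\end{ex}

The idea behind Theorems \ref{thm:main} and \ref{thm:pure} is to fix a vertex $z$ of a large ball and slide the center toward $z$ along a geodesic, shrinking the radius at the same speed. The balls decrease, so their traces on a fixed neighborhood of $z$ change only a bounded number of times. This is the monotonicity that gives rise to Busemann functions. On the other hand, each smaller ball lies in an expander, and so has a large boundary there. If the smaller balls cover the large one without much waste, the trace must change for most $z$, and must do so again and again.

\subsection*{Cayley graphs}
For groups there is a second obstruction, which needs no information on growth and applies to all generating sets at once. We write $B_n$ for the ball of radius $n$ around the identity. A \emph{CAT(0) group} is a group acting properly and cocompactly by isometries on a proper CAT(0) space. Finite groups and $\bbZ$ are examples. The definition of \emph{properly proximal} groups, due to Boutonnet, Ioana and Peterson \cite{BIP}, is recalled in Section \ref{sec:central}.

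\begin{thm}\label{thm:groups}
Let $\Gamma$ be an infinite finitely generated group with a series $\Gamma=H_0\triangleright H_1\triangleright\dots\triangleright H_k$ such that $H_k$ embeds coarsely in Hilbert space and each $H_i/H_{i+1}$ is properly proximal or CAT(0). Then $h(B_n)\to0$ in every Cayley graph of $\Gamma$.
\end{thm}

Osin, Toyosawa and Yang \cite{OTY} proved that all acylindrically hyperbolic groups are properly proximal. By \cite{GS} this includes Osajda's groups with isometrically embedded expanders. Wreath products $A\wr B$ with $A$ nontrivial and $B$ nonamenable are properly proximal as well \cite{DKE}, and the class is closed under measure equivalence \cite{IPR}. We add two further cases.

\begin{thm}\label{thm:more}
An infinite Cayley graph is not an expander at all scales if either
\begin{enumerate}
\item one of its asymptotic cones has a cut point, or
\item it has a prefix-closed regular language of geodesics containing exactly one word for each group element.
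\end{enumerate}
\end{thm}

Case (1) is elementary. It covers the lacunary hyperbolic groups of \cite{OOS}, among which are groups from Gromov's construction. Case (2) covers shortlex automatic Cayley graphs, whose growth may carry an arbitrary polynomial factor.

These results do not settle Conjecture \ref{conj:benjamini}, even for Cayley graphs. They show that a counterexample among Cayley graphs needs at least a polynomial excess of growth, no cut points in its cones, and a nontrivial central mass in the sense of Definition \ref{dfn:central}. We do not know the answer to the following.

\begin{question}
Is there an infinite Cayley graph with $\limsup_n h(B_n)>0$?
\end{question}

\subsection{Outline of the paper}
In Section \ref{sec:groups} we attach a boundary measure to an expanding sequence of balls in a group, and prove Theorem \ref{thm:groups} and Theorem \ref{thm:more}(1). Section \ref{sec:nested} is independent of this and contains the two counting lemmas on nested balls. In Section \ref{sec:main} we deduce Theorems \ref{thm:main}, \ref{thm:pure} and \ref{thm:more}(2).

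\section{Boundaries and balls in groups}\label{sec:groups}

Like \cite[Section 2]{FvL}, this section passes to a boundary. Ours is a limit of the balls themselves, and we use its ergodicity instead of amenability. The use of right-invariant functions on the Stone--\v Cech compactification comes from \cite{BIP}.

\subsection{The limit of the balls}\label{sec:limit}
Let $\Gamma$ be an infinite group with a finite symmetric generating set $S$. The edges of the Cayley graph join $z$ to $zs$ for $s\in S$. We begin with a standard Poincar\'e inequality.

\begin{lem}\label{lem:poincare}
If $h(B_n)\geq\eps$, then every map $f$ from $\Gamma$ to a real Hilbert space satisfies
$$\frac1{|B_n|^2}\sum_{z,w\in B_n}\|f(z)-f(w)\|\leq\frac1{\eps|B_n|}\sum_{z\in B_n}\sum_{s\in S}\|f(z)-f(zs)\|.$$
\end{lem}
\begin{proof}
Let $f$ be the indicator of a set meeting $B_n$ in $A$. Passing to the complement, assume $|A|\leq|B_n|/2$. The left side is at most $2|A|/|B_n|$. At least $\eps|A|$ edges join $A$ to $B_n\setminus A$, and each is counted twice on the right. This proves the inequality for indicators. Integrating over level sets gives it for real functions. In general, apply it to $\langle f,v\rangle$ and average over a standard Gaussian vector $v$ in the span of the finitely many values of $f$ involved.
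\end{proof}

Left translations, right translations and inversion extend to homeomorphisms of the Stone--\v Cech compactification $\beta\Gamma$. The closure $\overline A$ of a subset $A\subset\Gamma$ is clopen and can be identified with $\beta A$.

Suppose that $h(B_n)\geq\eps$ for infinitely many $n$, and fix a nonprincipal ultrafilter $\mathcal U$ on the set of these $n$. Define Radon measures $m$ and $m'$ on $\beta\Gamma$ by
$$\int f\,dm:=\lim_{\mathcal U}\frac1{|B_n|}\sum_{z\in B_n}f(z),\qquad \int f\,dm':=\lim_{\mathcal U}\frac1{|B_n|}\sum_{z\in B_{n+1}}f(z)$$
for $f\in C(\beta\Gamma)=\ell^\infty(\Gamma)$. Then $m$ is a probability measure, invariant under inversion. We have $sB_n\subset B_{n+1}$ for $s\in S$, and $B_{n+1}=B_n\cup B_nS$. So for every Borel set $X$ and $s\in S$,
\begin{equation}\label{eq:compare}
m(X),\ m(sX),\ m(Xs)\ \leq\ m'(X)\ \leq\ m(X)+\sum_{t\in S}m(Xt).
\end{equation}

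\begin{prop}\label{prop:ergodic}
Let $X\subset\beta\Gamma$ be a Borel set with $X\Gamma=X$. Then $m(X)\in\{0,1\}$, and $m(gX)=m(X)$ for all $g\in\Gamma$.
\end{prop}
\begin{proof}
Lemma \ref{lem:poincare} and the triangle inequality give, for real $f\in C(\beta\Gamma)$,
$$\int\Big|f-\int f\,dm\Big|\,dm\leq\frac1\eps\sum_{s\in S}\int|f(\omega)-f(\omega s)|\,dm(\omega).$$
By \eqref{eq:compare} both sides are continuous for the norm of $L^1(m')$, in which $C(\beta\Gamma)$ is dense. The inequality therefore holds for the indicator of $X$. The right side then vanishes, so $m(X)\in\{0,1\}$.

If $m(X)=0$, then \eqref{eq:compare} gives first $m'(X)=0$ and then $m(sX)=0$ for $s\in S$. The same applies to the complement of $X$, so $m(sX)=m(X)$ in both cases. The set $sX$ is again right-invariant, and we conclude by induction on word length.
\end{proof}

Call a Borel set $X\subset\beta\Gamma$ \textbf{charged} if $m(X\Gamma)=1$. Otherwise $m(X\Gamma)=0$. A countable union of uncharged sets is uncharged, and being charged is preserved by left and right translations. It is also preserved by inversion. Indeed, if $X$ is charged then $m(\Gamma X^{-1})=1$, so some $gX^{-1}$ has positive measure and is therefore charged.

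\subsection{Central masses}\label{sec:central}
We isolate the structure provided by Proposition \ref{prop:ergodic}.

\begin{dfn}\label{dfn:central}
A \emph{central mass} on a countable group $Q$ is a $\{0,1\}$-valued probability measure $\chi$ on the $\sigma$-algebra of right-invariant Borel subsets of $\beta Q$ such that
\begin{enumerate}
\item $\chi(qY)=\chi(Y)$ for all $q\in Q$ and all $Y$,
\item $\chi(Y^{-1})=\chi(Y)$ whenever $Y$ is also left-invariant.
\end{enumerate}
It is \emph{trivial} if $\chi(Q)=1$.
\end{dfn}

\begin{lem}\label{lem:descend}
Let $N\triangleleft H\leq\Gamma$. Suppose that $\overline H$ is charged and that every central mass on $Q:=H/N$ is trivial. Then $\overline N$ is charged.
\end{lem}
\begin{proof}
The quotient map extends to a continuous map $\pi\colon\overline H\to\beta Q$ that respects translations by $H$ and inversion. For a right-invariant Borel set $Y\subset\beta Q$ put
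$$\chi(Y):=m(\pi^{-1}(Y)\Gamma).$$
If $\overline Hg$ meets $\overline H$, then $g\in H$. Hence disjoint right-invariant sets $Y$ give disjoint sets $\pi^{-1}(Y)\Gamma$, and $\chi$ is a probability measure. By the properties of charged sets it is a central mass. So $\chi(Q)=1$, which says that $\pi^{-1}(Q)=\bigcup_{h\in H}\overline Nh$ is charged. Therefore $\overline N$ is charged.
\end{proof}

Let $Q$ act continuously on a compact space $K$, and let $\eta$ be a probability measure on $K$. For $\omega\in\beta Q$ write $\omega\eta:=\lim_{q\to\omega}q\eta$, in the weak-* topology. The set
$$\partial_\eta Q:=\{\omega\in\beta Q\ :\ (\omega q)\eta=\omega\eta\text{ for all }q\in Q\}$$
is closed and invariant on both sides. Following \cite[Sections 3 and 4]{BIP}, the group $Q$ is \textbf{properly proximal} if $\beta Q\setminus Q$ is covered by finitely many sets $\partial_{\eta_i}Q$, arising from actions on spaces $K_i$ that have no invariant probability measure.

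\begin{lem}\label{lem:pp}
Every central mass on a properly proximal group is trivial.
\end{lem}
\begin{proof}
If $\chi(Q)=0$, then $\chi(\partial_{\eta_i}Q)=1$ for some $i$. For $\phi\in C(K_i)$, the function $\omega\mapsto(\omega\eta_i)(\phi)$ is continuous and right-invariant on $\partial_{\eta_i}Q$. Integrating it against $\chi$ defines a probability measure on $K_i$. This measure is invariant, because $(q\omega)\eta_i=q(\omega\eta_i)$ and $\chi$ is left-invariant. That is a contradiction.
\end{proof}

In the next proof, the passage from a fixed point at infinity to a Euclidean factor is well known; compare \cite{AB}. We use two facts from \cite[II.6.8 and II.6.10]{BH}. First, in a proper cocompact action on a CAT(0) space, an element $c$ without a fixed point is hyperbolic. Second, the set $\Min(c)$ of points least displaced by such a $c$ is closed, convex and isometric to a product $Y\times\bbR$. On it $c$ acts by $(y,t)\mapsto(y,t+|c|)$ with $|c|>0$, and every isometry commuting with $c$ acts as an isometry of $Y$ times a translation of $\bbR$.

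\begin{lem}\label{lem:cat0}
Every central mass on a CAT(0) group is trivial.
\end{lem}
\begin{proof}
Let $Q$ act properly and cocompactly on the proper CAT(0) space $X$, and suppose that $\chi(Q)=0$. Fix $o\in X$. The orbit map $q\mapsto qo$ extends to a continuous equivariant map $\sigma$ from $\beta Q$ to the visual compactification $X\cup\partial X$. On $\beta Q\setminus Q$ it takes values in $\partial X$, is right-invariant, and does not depend on $o$. Since $\partial X$ is compact and metrizable, $\sigma$ is $\chi$-almost everywhere equal to a single point $\xi$. Since $\chi$ is left-invariant, $Q$ fixes $\xi$.

Let $\rho$ be the ray from $o$ to $\xi$, and $b$ its Busemann function. The number $\lambda(q):=b(qx)-b(x)$ does not depend on $x$, and $\lambda\colon Q\to\bbR$ is a homomorphism. Choose $R$ and $q_k\in Q$ with $d(q_ko,\rho(k))\leq R$ for all $k$. Then $|\lambda(q_k)+k|\leq R$. For $s$ in a finite generating set of $Q$, the rays $\rho$ and $s\rho$ stay a bounded distance apart. By properness, $q_k^{-1}sq_k$ takes finitely many values. So there are $k$ and $k'>k+2R$ for which these values agree for all generators $s$. The element $c:=q_{k'}q_k^{-1}$ is then central, and $\lambda(c)<0$. In particular $c$ has no fixed point.

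The group $Q$ preserves $\Min(c)=Y\times\bbR$ and acts on the second factor through a homomorphism $\tau\colon Q\to\bbR$. Move $o$ to a point of $Y\times\{0\}$. The orbit of $o$ now lies in $\Min(c)$, and so does the ray $\rho$ from $o$ to $\xi$. The $\bbR$-coordinate of $\rho(t)$ is $at$ for some constant $a$. We have
$$d(co,\rho(t))^2=t^2-2a|c|t+|c|^2,$$
so $\lambda(c)=-a|c|$ and hence $a>0$. If $qo\to\xi$, the slopes $\tau(q)/d(o,qo)$ of the geodesics from $o$ to $qo$ tend to $a$, and therefore $\tau(q)\to+\infty$.

It follows that the closed set $W:=\{\omega\in\beta Q:\lim_{q\to\omega}\tau(q)=+\infty\}$ has $\chi(W)=1$. It is invariant on both sides and disjoint from $W^{-1}$. This contradicts $\chi(W^{-1})=\chi(W)$.
\end{proof}

\subsection{Non-expansion of balls in groups}
The last step is the usual argument that expanders do not embed coarsely in Hilbert space.

\begin{proof}[Proof of Theorem \ref{thm:groups}]
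Suppose that $h(B_n)\geq\eps$ for infinitely many $n$, and form the measure $m$ of Section \ref{sec:limit}. The set $\overline{H_0}=\beta\Gamma$ is charged. By Lemmas \ref{lem:descend}, \ref{lem:pp} and \ref{lem:cat0} and induction, $\overline N$ is charged for $N:=H_k$.

Fix $\delta\in(0,1)$. The set $\overline N\Gamma$ is the increasing union of the sets $\overline{NB_R}$. So there is $R$ such that, for infinitely many $n$,
\begin{equation}\label{eq:tight}
h(B_n)\geq\eps\qquad\text{and}\qquad|B_n\cap NB_R|\geq(1-\delta)|B_n|.
\end{equation}
The set $NB_{R+1}$ lies within a bounded distance of $N$, so it has a coarse embedding $\Phi$ in Hilbert space. For $t>0$ the Gaussian kernel is positive definite, so there are unit vectors $f(y)$, $y\in NB_{R+1}$, with
$$\langle f(y),f(y')\rangle=\exp(-t\|\Phi(y)-\Phi(y')\|^2).$$
Choose $t$ so small that $\|f(y)-f(y')\|\leq\delta$ for adjacent $y,y'$. There is then $D$ such that $\|f(y)-f(y')\|\geq1$ whenever $d(y,y')>D$. Extend $f$ by zero to $\Gamma$. For $n$ as in \eqref{eq:tight}, Lemma \ref{lem:poincare} gives
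$$(1-\delta)^2-\frac{|B_D|}{|B_n|}\leq\frac{|S|}{\eps}(\delta+2\delta).$$
Letting $n\to\infty$ and then $\delta\to0$ gives a contradiction.
\end{proof}

\subsection{Cut points}
The following lemma will also be used in Section \ref{sec:main}.

\begin{lem}\label{lem:growth}
Let $\cG$ be a connected $\eps$-expander at all scales, finite or infinite. If $|B(x,r)|\leq|\cG|/2$, then $|B(x,r+1)|\geq(1+\eps)|B(x,r)|$.
\end{lem}
\begin{proof}
Some ball $B$ around $x$ has at least $2|B(x,r)|$ vertices. Apply $h(B)\geq\eps$ to the subset $B(x,r)$.
\end{proof}

We show that expansion at all scales implies linear divergence. The link between divergence and cut points is studied in \cite{DMS}; we only need its easy direction.

\begin{proof}[Proof of Theorem \ref{thm:more}(1)]
Suppose the Cayley graph is an $\eps$-expander at all scales. Let $a,b,c$ be vertices such that $d(a,c)$ and $d(b,c)$ lie in $[4r,R]$. Put $B:=B(c,2R)$, $D:=B(c,r)$ and $A_0:=B(a,2r)\subset B\setminus D$. By Lemma \ref{lem:growth}, $|D|\leq\frac\eps2|A_0|$ once $r$ is large. Define
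$$A_{i+1}:=(A_i\cup\partial A_i)\cap(B\setminus D).$$
As long as $|A_i|\leq|B|/2$ we have $|A_{i+1}|\geq(1+\eps)|A_i|-|D|\geq(1+\frac\eps2)|A_i|$. So $|A_i|>|B|/2$ for some $i=O(R)$. The same holds for the sets grown from $b$, and two subsets of $B$ of size greater than $|B|/2$ meet. Hence $a$ and $b$ are joined by a path of length $O(R)$ that avoids $D$.

Now take three distinct points of an asymptotic cone with scaling sequence $(t_k)$. Their representatives satisfy the above hypothesis with $r$ and $R$ both comparable to $t_k$. The ultralimit of the resulting paths is a Lipschitz path that joins the first two points and avoids the third. So the cone has no cut point.
\end{proof}

\section{Nested balls along geodesics}\label{sec:nested}

In this section $\cG$ is any connected graph of degree at most $d$, where $d\geq2$. Fix integers $n\geq0$ and $\ell\geq1$, a vertex $x$ with $|B(x,n)|=V(n)$, and a spanning tree whose paths from $x$ are geodesics. For $z\in B(x,n)$ and $0\leq j\leq n$, let $z_j$ be the vertex at distance $j$ from $x$ on the tree path to $z$. If $d(x,z)<j$, put $z_j:=z$. Then
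\begin{equation}\label{eq:nested}
z\in B(z_{j},n-j)\subset B(z_i,n-i)\quad\text{and}\quad z_i=(z_j)_i\qquad\text{for }i\leq j.
\end{equation}
The \textbf{trace} of the $j$th ball near $z$ is
$$P_j(z):=B(z_j,n-j)\cap B(z,\ell).$$
We say that $z$ is \textbf{stable on} $[i,j]$ if $P_i(z)=P_j(z)$. The first lemma says that most vertices are stable on all but a bounded number of intervals of a given length.

\begin{lem}\label{lem:few}
Let $k\geq1$. There are at most $2kd^{\ell+1}$ integers $i\in[0,n-k]$ such that at most half of the vertices of $B(x,n)$ are stable on $[i,i+k]$.
\end{lem}
\begin{proof}
By \eqref{eq:nested} the sets $P_j(z)$ decrease with $j$. So for every $z$,
$$\sum_{i=0}^{n-k}\big(|P_i(z)|-|P_{i+k}(z)|\big)\leq k\,|B(z,\ell)|\leq kd^{\ell+1}.$$
Every term is nonnegative, and the $i$th term is at least $1$ if $z$ is not stable on $[i,i+k]$. Average over $z\in B(x,n)$. Each $i$ as in the statement contributes at least $\frac12$.
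\end{proof}

The second lemma says that expansion makes stable vertices rare. We count them shadow by shadow, in the spirit of Sullivan's shadow lemma. For $Z\subset B(x,n)$ let $N_j(Z)$ be the number of distinct vertices $z_j$ with $z\in Z$. Note that $N_j(Z)\leq V(j)$.

\begin{lem}\label{lem:rare}
Let $0\leq i\leq j\leq n$, and suppose that every ball of radius $n-i$ has Cheeger constant at least $\eps$. Then the number of vertices of $Z$ that are stable on $[i,j]$ is at most
$$\big(2N_i(Z)+(1+\eps)^{-\ell}N_j(Z)\big)\,V(n-j).$$
\end{lem}
\begin{proof}
First consider the vertices $z\in Z$ with $|B(z_i,n-i)|<2V(n-j)$. By \eqref{eq:nested} they are covered by at most $N_i(Z)$ balls, each of size less than $2V(n-j)$. This accounts for the first term.

Sort the remaining stable vertices according to the value of $z_j$. There are at most $N_j(Z)$ classes. Let $A$ be a nonempty class, with $z_j=y$ for all $z\in A$, and put $B:=B(y_i,n-i)$. Then $A\subset B$ and $|B|\geq2V(n-j)$. For $0\leq t\leq\ell$ let $A_t$ be the set of vertices of $B$ at distance at most $t$ from $A$ in $\cG$. Stability gives
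$$A_\ell=\bigcup_{z\in A}P_i(z)=\bigcup_{z\in A}P_j(z)\subset B(y,n-j).$$
Hence $|A_t|\leq V(n-j)\leq|B|/2$ for all $t\leq\ell$. For $t<\ell$ the set $A_{t+1}$ contains $A_t$ and $\partial A_t\cap B$, so $|A_{t+1}|\geq(1+\eps)|A_t|$. Therefore
$$|A|\leq(1+\eps)^{-\ell}|A_\ell|\leq(1+\eps)^{-\ell}V(n-j).$$
Summing over the classes gives the second term.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

\subsection{Proof for bounded degree graphs}
We first show that expansion at all scales makes the inequality $V(n)\leq V(j)V(n-j)$ far from sharp for most $j$. This statement also applies to finite graphs.

\begin{prop}\label{prop:strict}
Let $\cG$ be a connected $\eps$-expander at all scales of degree at most $d$, where $d\geq2$, and put $p:=2\log d/\log(1+\eps)$. If $V(n)\leq|\cG|/2$, then for every $K\geq1$,
$$\#\{0\leq j\leq n\ :\ V(j)V(n-j)\leq KV(n)\}\leq3d^3(6K)^p.$$
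\end{prop}
\begin{proof}
Let $\ell\geq1$ be the least integer with $(1+\eps)^\ell\geq6K$, and use the notation of Section \ref{sec:nested} with $Z=B(x,n)$. Suppose that $\ell\leq j\leq n$ and $V(j)V(n-j)\leq KV(n)$. Lemma \ref{lem:growth} gives $V(j-\ell)\leq(1+\eps)^{-\ell}V(j)$. So by Lemma \ref{lem:rare}, the number of vertices that are stable on $[j-\ell,j]$ is at most
$$3(1+\eps)^{-\ell}V(j)V(n-j)\leq3K(1+\eps)^{-\ell}V(n)\leq\tfrac12V(n).$$
By Lemma \ref{lem:few} with $k=\ell$, there are at most $2\ell d^{\ell+1}$ such $j$. Adding the $\ell$ values $j<\ell$ and using $\ell\leq d^\ell$, we bound the total by
$$3d^{2\ell+1}=3d^3\big((1+\eps)^{\ell-1}\big)^p\leq3d^3(6K)^p.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $L(r):=V(r)/\Lambda^r$, so that $L\geq1$. Fix $J\geq1$. We claim that there is $n\geq J$ with
\begin{equation}\label{eq:goodn}
L(n-j)\leq2L(n)\qquad\text{for all }0\leq j\leq J.
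\end{equation}
If not, then for every $n\geq J$ there is $1\leq j\leq J$ with $L(n)<\frac12L(n-j)$. Iterating until the argument drops below $J$ gives
$$L(n)\leq2^{-(n-J)/J}\max_{r<J}L(r).$$
The right side tends to $0$ as $n\to\infty$, which contradicts $L\geq1$.

Take $n$ as in \eqref{eq:goodn}. If $j\leq J$ and $L(j)\leq K$, then
$$\frac{V(j)V(n-j)}{V(n)}=\frac{L(j)L(n-j)}{L(n)}\leq2K.$$
By Proposition \ref{prop:strict} there are at most $3d^3(12K)^p$ such $j$. Since $J$ is arbitrary, the stated bound follows.

The bound shows that $L(r)\to\infty$, so $\liminf_rL(r)$ cannot be finite. If $L(r)\leq r^{o(1)}$, then for large $R$ all radii $r\leq R$ satisfy $L(r)\leq R^{1/(2p)}$. The bound then reads $R\leq3d^3\,12^p\sqrt R$, which is false for large $R$.
\end{proof}

\subsection{Proof for purely exponential growth}

\begin{proof}[Proof of Theorem \ref{thm:pure}]
Let $V(r)\leq K\Lambda^r$ for all $r$. Since the graph is infinite, $\Lambda>1$. Fix $\eps>0$ and choose $k,\ell\geq1$ with
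\begin{equation}\label{eq:choice}
K^2\big(2\Lambda^{-k}+(1+\eps)^{-\ell}\big)\leq\tfrac14.
\end{equation}
Call a radius $r$ \emph{good} if all balls of radius $r$ have Cheeger constant at least $\eps$. Fix $n$, let $r\in[k,n]$ be good, and put $i:=n-r$. By Lemma \ref{lem:rare}, the number of vertices of $B(x,n)$ that are stable on $[i,i+k]$ is at most
$$\big(2K\Lambda^i+(1+\eps)^{-\ell}K\Lambda^{i+k}\big)K\Lambda^{n-i-k}\leq\tfrac14\Lambda^n\leq\tfrac14V(n).$$
By Lemma \ref{lem:few} there are at most $2kd^{\ell+1}$ good radii in $[k,n]$. This bound does not depend on $n$, so only finitely many radii are good.
\end{proof}

\subsection{Proof for regular normal forms}
Here $V(r)/\Lambda^r$ may be unbounded, but only few shadows carry the bulk of a ball. We use the following standard consequence of Perron--Frobenius theory. For a nonempty regular language there are an integer $a\geq0$ and a real $\lambda\geq1$ such that the number of words of length at most $n$ lies between two positive multiples of $n^a\lambda^n$ for all $n\geq1$.

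\begin{proof}[Proof of Theorem \ref{thm:more}(2)]
Suppose the Cayley graph is an $\eps$-expander at all scales. By Lemma \ref{lem:growth}, $\Lambda>1$. The language defines a geodesic spanning tree rooted at $x=e$, and $V(n)$ has order $n^a\Lambda^n$ for some $a$. The descendants of a vertex are described by one of finitely many regular languages. Call a vertex \emph{heavy} if the growth of this language also has order $n^a\Lambda^n$. Otherwise its growth is $o(V(n))$. Ancestors of heavy vertices are heavy.

There are constants $0<c\leq C$ such that $V(n)\leq Cn^a\Lambda^n$ for $n\geq1$, and every heavy vertex has at least $cn^a\Lambda^n$ descendants within distance $n$. Put $K:=C/c$. Distinct vertices at depth $j$ have disjoint sets of descendants. Counting them in $B_n$ and letting $n\to\infty$ shows that there are at most $K\Lambda^j$ heavy vertices at depth $j$. Since $e$ is heavy, we also have $V(n-j)\leq K\Lambda^{-j}V(n)$ for $j<n$.

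Choose $k$ and $\ell$ as in \eqref{eq:choice}, and fix $J>k+2kd^{\ell+1}$. Let $Z$ be the set of $z\in B_n$ such that $d(e,z)\geq J$ and $z_J$ is heavy. There are finitely many vertices of depth at most $J$, so $|Z|\geq\frac34V(n)$ for large $n>J$. Moreover $N_j(Z)\leq K\Lambda^j$ for $j\leq J$. For every $0\leq i\leq J-k$, Lemma \ref{lem:rare} shows that the number of vertices of $Z$ that are stable on $[i,i+k]$ is at most
$$\big(2K\Lambda^i+(1+\eps)^{-\ell}K\Lambda^{i+k}\big)K\Lambda^{-i-k}V(n)\leq\tfrac14V(n).$$
So for each of these $i$, at most half of the vertices of $B_n$ are stable on $[i,i+k]$. By the choice of $J$, this contradicts Lemma \ref{lem:few}.
\end{proof}

\begin{thebibliography}{BNSWW13}

\bibitem[AB98]{AB} S. Adams and W. Ballmann, \emph{Amenable isometry groups of Hadamard spaces}, Math. Ann. 312 (1998).

\bibitem[AD08]{AD} G. Arzhantseva and T. Delzant, \emph{Examples of random groups}, preprint (2008).

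\bibitem[Ben98]{Ben} I. Benjamini, \emph{Expanders are not hyperbolic}, Israel J. Math. 108 (1998).

\bibitem[BHa21]{BHas} I. Benjamini and J. Haslegrave, \emph{Degrees in link graphs of regular graphs}, arXiv:2106.15464.

\bibitem[BK10]{BK} I. Benjamini and G. Kozma, \emph{Nonamenable Liouville graphs}, arXiv:1010.3365.

\bibitem[BS03]{BS} I. Benjamini and O. Schramm, \emph{Pinched exponential volume growth implies an infinite dimensional isoperimetric inequality}, arXiv:math/0303127.

\bibitem[BIP21]{BIP} R. Boutonnet, A. Ioana and J. Peterson, \emph{Properly proximal groups and their von Neumann algebras}, Ann. Sci. \'Ec. Norm. Sup\'er. 54 (2021), arXiv:1809.01881.

\bibitem[BH99]{BH} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[BNSWW13]{BNSWW} J. Brodzki, G. Niblo, J. \v Spakula, R. Willett and N. Wright, \emph{Uniform local amenability}, J. Noncommut. Geom. 7 (2013).

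\bibitem[DKE24]{DKE} C. Ding and S. Kunnawalkam Elayavalli, \emph{Proper proximality among various families of groups}, Groups Geom. Dyn. 18 (2024).

\bibitem[DMS10]{DMS} C. Dru\c tu, S. Mozes and M. Sapir, \emph{Divergence in lattices in semisimple Lie groups and graphs of groups}, Trans. Amer. Math. Soc. 362 (2010).

\bibitem[FvL19]{FvL} M. Fraczyk and W. van Limbeek, \emph{Heat kernels are not uniform expanders}, arXiv:1905.13584.

\bibitem[Gro03]{Gro} M. Gromov, \emph{Random walk in random groups}, Geom. Funct. Anal. 13 (2003).

\bibitem[GS18]{GS} D. Gruber and A. Sisto, \emph{Infinitely presented graphical small cancellation groups are acylindrically hyperbolic}, Ann. Inst. Fourier 68 (2018).

\bibitem[IPR24]{IPR} I. Ishan, J. Peterson and L. Ruth, \emph{Von Neumann equivalence and properly proximal groups}, Adv. Math. (2024).

\bibitem[OOS09]{OOS} A. Olshanskii, D. Osin and M. Sapir, \emph{Lacunary hyperbolic groups}, Geom. Topol. 13 (2009).

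\bibitem[Osa20]{Osa} D. Osajda, \emph{Small cancellation labellings of some infinite graphs and applications}, Acta Math. 225 (2020).

\bibitem[OTY26]{OTY} D. Osin, K. Toyosawa and Z. Yang, \emph{A paradoxical route from hyperbolic geometry to proper proximality}, arXiv:2609.21896.

\end{thebibliography}

\end{document}
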